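\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
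\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\PO}{\mathcal P^{\otimes}}
\newcommand{\PrV}{\mathrm{Pr}_{\cV}}
\newcommand{\un}{{\underline n}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\CAlg}{CAlg}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LMod}{LMod}\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\FunV}{\Fun_{\cV}}
\newcommand{\FunO}{\Fun^{\otimes}_{\cV}}
\newcommand{\FunR}{\Fun^{\otimes,\mathrm{red}}_{\cV}}

\title{A Milnor--Moore theorem for enriched $\infty$-operads}
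\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which stable presentably symmetric monoidal $\infty$-categories are categories of right modules over an operad. The unit and the tensor product of such a category have symmetric monoidal adjoints on both sides, which make it a categorified Hopf algebra. We prove the corresponding Cartier--Milnor--Moore theorem over any stable base $\cV$. A category with these adjoints comes from a $\cV$-operad without nullary operations if and only if it is pointed, it is conilpotent, and the $C_p$-Tate constructions of $p$-fold products in its augmentation ideal vanish. The last condition is automatic rationally and $T(h)$-locally.

If the last two conditions are dropped, the category still has a tangent operad. We show that this construction is left adjoint to the inclusion of the Morita $2$-category of operads, and we determine when it computes the completion at the augmentation ideal. As applications we obtain a general chain rule, and a Milnor--Moore theorem for every pointed algebraic theory.
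\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The right modules over an operad $\cO$ form a symmetric monoidal category $\PO(\cO)$, and the colimit-preserving symmetric monoidal functors out of it are the $\cO$-algebras. One may therefore think of $\PO(\cO)$ as the \emph{theory} of $\cO$-algebras. Zetto \cite{Zetto} has turned this into a foundation for enriched $\infty$-operads: they are the same as presentably symmetric monoidal categories with a $\otimes$-atomic marking by generators.

Coalgebras, Hopf algebras and the models of any PROP have theories as well, so one would like to know which theories are operadic. The known descriptions \cite[Thm.~4.16, Cor.~4.17]{Zetto}, \cite{AFG} apply once the colors of the operad have been found inside the category. This is like describing enveloping algebras as the primitively generated Hopf algebras, whereas the point of the Cartier--Milnor--Moore theorem \cite{MM} is that primitive generators \emph{exist}. We prove the corresponding existence theorem for stably enriched operads, together with the Lie theory that accompanies it.

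\subsection{Ambifissile categories}

Fix a stable presentably symmetric monoidal $\infty$-category $\cV$, and let $\PrV$ be the $(\infty,2)$-category of presentable $\cV$-modules. An \emph{operad with colors} $\cD\in\PrV$ is a monad $\cO$ on $\Sym\cD$ in $\CAlg(\PrV)$, and $\PO(\cO)$ is its Eilenberg--Moore object. For $\cD=\Fun(X,\cV)$ these are the $\cV$-operads with space of colors $X$ of \cite{Zetto}.

\begin{defin}\label{def:ambi}
Let $\cM\in\CAlg(\PrV)$ have unit $u:\cV\to\cM$ and multiplication $\mu:\cM\otimes_\cV\cM\to\cM$. Following \cite[Def.~4.8]{Zetto}, $\cM$ is \emph{fissile} if $u$ and $\mu$ have right adjoints in $\CAlg(\PrV)$. We call $\cM$ \emph{ambifissile} if they also have left adjoints in $\CAlg(\PrV)$. A fissile $\cM$ is \emph{pointed} if the right adjoint $\varepsilon$ of $u$ is also its left adjoint.
\end{defin}

A theory is ambifissile iff its categories of models have finite coproducts and finite products that are compatible with change of the ambient category (Lemma~\ref{lem:points}). It is then pointed iff the initial model is terminal. Besides operads, examples include the models of any pointed Lawvere theory in cocommutative coalgebras, and the derived category of strict polynomial functors.

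The adjoints of $\mu$ are comultiplications on $\cM$. We write $\cI:=\ker\varepsilon$ for the \emph{augmentation ideal}, and $\cI^n$ for the localizing subcategory generated by the $n$-fold tensor products of objects of $\cI$.

\begin{defin}\label{def:conditions}
A pointed ambifissile category $\cM$ is called
\begin{itemize}
\item \emph{conilpotent} if it is generated by objects $a$ with $\iHom_\cM(a,\cI^n)=0$ for some $n=n(a)$,
\item \emph{complete} if $\cM\to\lim_n\cM/\cI^n$ is an equivalence,
\item \emph{Tate-free} if $(\mu_pw)^{tC_p}=0$ for every prime $p$ and every $w\in(\cI^{\otimes p})^{hC_p}$, where $\mu_p$ is the $p$-fold multiplication.
\end{itemize}
\end{defin}

If $w$ is the $p$-th external power of $m\in\cI$, the last object is $(m^{\otimes p})^{tC_p}$. Tate-freeness is thus the vanishing of a categorified Frobenius on the augmentation ideal.

\subsection{The Milnor--Moore theorem}

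\begin{introtheorem}[Theorem~\ref{thm:MM}]\label{intro:MM}
For $\cM\in\CAlg(\PrV)$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\cM\simeq\PO(\cO)$ for an operad $\cO$ without nullary operations,
\item $\cM$ is pointed, ambifissile, Tate-free and conilpotent,
\item $\cM$ is pointed, ambifissile, Tate-free and complete.
\end{enumerate}
The operad can be chosen to have a space of colors iff $\cM$ is moreover atomically generated.
\end{introtheorem}

If Tate constructions vanish in $\cV$, for instance if $\cV$ is rational or $T(h)$-local, then Tate-freeness is automatic. In general neither Tate-freeness nor conilpotence can be dropped (Examples~\ref{ex:strict} and~\ref{ex:idem}). This matches the classical picture, where primitive generation in characteristic $p$ is obstructed by a $p$-th power operation \cite[\S4]{MM}.

\begin{rem}
Theorem~\ref{thm:recognition} gives a second intrinsic characterization, which allows nullary operations but has a less elementary hypothesis. Theorem~\ref{intro:MM} itself is proved only without nullary operations.
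\end{rem}

\subsection{The tangent operad}

A formal group has a Lie algebra even when it cannot be recovered from it. The same happens one categorical level up. Call a morphism between pointed fissile categories \emph{reduced} if it preserves the augmentation ideals.

\begin{introtheorem}[Theorem~\ref{thm:universal}]\label{intro:Lie}
Every pointed ambifissile $\cM$ has a \emph{tangent operad} $\Lie(\cM)$, with colors $\cI/\cI^2$ and no nullary operations, and a reduced morphism $\varphi:\cM\to\PO(\Lie\cM)$. For every operad $\cQ$ without nullary operations, precomposition with $\varphi$ is an equivalence
\[
\FunR\big(\PO(\Lie\cM),\PO(\cQ)\big)\xrightarrow{\ \simeq\ }\FunR\big(\cM,\PO(\cQ)\big)
\]
between the categories of reduced morphisms.
\end{introtheorem}

Morphisms between operadic presheaf categories are bimodules. So the Morita $2$-category of operads and bimodules, both without nullary part, is a reflective subcategory of the $2$-category of pointed ambifissile categories. Functoriality of the reflection is a chain rule (Corollary~\ref{cor:chain}).

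\begin{introtheorem}[Theorem~\ref{thm:completion}]\label{intro:completion}
The morphism $\varphi$ identifies $\PO(\Lie\cM)$ with the completion $\lim_n\cM/\cI^n$ whenever $\cM$ is Tate-free. In particular, if Tate constructions vanish in $\cV$, then the completion of \emph{every} pointed ambifissile category is the category of right modules over an operad.
\end{introtheorem}

Let us outline the proofs. The quotient $q:\cM\to\cC:=\cI/\cI^2$ is a derivation. Exponentiating it with respect to the \emph{right} adjoint of $\mu$ gives a symmetric monoidal functor $U:\cM\to\Sym\cC$. This yields a Poincar\'e--Birkhoff--Witt theorem $\cI^n/\cI^{n+1}\simeq\Sym^n\cC$, and we define $\Lie(\cM)$ as the monad of endomorphisms of $U$. To find the colors inside $\cM$ we need a left adjoint of $q$. We build it one layer at a time from the \emph{left} adjoint of $\mu$, and the Tate constructions are the obstructions. Theorem~\ref{intro:Lie} holds because $\Sigma_s$ acts freely on ordered partitions into $s$ nonempty blocks, so that symmetric sequences cannot detect these obstructions.

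\subsection{Organization of the paper}

Section~\ref{sec:operads} collects the properties of operadic presheaf categories. Section~\ref{sec:fissile} treats general fissile categories. Theorems~\ref{intro:MM} and~\ref{intro:completion} are proved in Section~\ref{sec:tate}, and Theorem~\ref{intro:Lie} in Section~\ref{sec:universal}. Section~\ref{sec:examples} contains examples and the application to algebraic theories. Appendix~\ref{sec:app} proves three general lemmas on presentable module categories.

\subsection{Relation to other work}

The framework and the notion of fissility are due to Zetto \cite{Zetto}. Anel, Fiore and Gambino \cite{AFG} characterize the $1$-categorical operadic $2$-rigs as the Eilenberg--Moore completion of the free ones. For operads in spaces, Barkan and Steinebrunner \cite{BS} recognize envelopes among $\infty$-PROPs. Hopf categories whose comultiplication is adjoint to the multiplication were studied in the semisimple case by Gal and Gal \cite{GG}.

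Several of our tools have precursors in Goodwillie calculus, which concerns the case of a functor category. The formula for $U$ abstracts Ching's description of derivatives as convolution powers \cite{Ching}, and Theorem~\ref{thm:PBW} parallels the classification of homogeneous functors \cite{Goodwillie}. Tate constructions are known to be the obstruction to describing Taylor towers by operadic data, by work of Kuhn \cite{Kuhn}, Arone--Ching \cite{AC}, Heuts \cite{Heuts} and Malin \cite{Malin}. Blans and Blom \cite{BBchain,BBproduct} construct the operad $\partial_*\id$ and prove the chain and product rules. All of these works start from a category on which the functors are defined. Our theorems assume no such presentation, which is what makes a recognition theorem possible. We do not compare $\Lie(\cM)$ with their operads.

Milnor--Moore theorems for particular kinds of bialgebras are proved in \cite{Stover,Loday,Heine}, and rational polynomial functors on free groups are described by the Lie operad in \cite{Powell}. Corollary~\ref{cor:theories} gives statements of these kinds for all pointed algebraic theories.

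\subsection{Notation and Conventions}

\begin{itemize}
\item Categories are $\infty$-categories and $2$-categories are $(\infty,2)$-categories. The base $\cV$ is always stable. We put $\un=\{1,\dots,n\}$.
\item We write $\otimes$ for the tensor product of $\PrV$ and $\boxtimes$ for external products of objects. $\FunV$ and $\FunO$ are the morphism categories of $\PrV$ and $\CAlg(\PrV)$, so all their objects preserve colimits. Morphisms $\cM\to\cN$ in $\CAlg(\PrV)$ are also called \emph{points} of $\cM$ in $\cN$.
\item An adjoint \emph{in $\PrV$} is one that preserves colimits and is $\cV$-linear. Such adjoints are stable under composition and tensor products.
\item A full subcategory is \emph{localizing} if it is closed under colimits and $\cV$-tensoring, and $\langle-\rangle$ is the generated localizing subcategory. The orthogonals ${}^\perp\cK$ and $\cK^\perp$ are formed using the $\cV$-valued hom $\iHom$. An object $a$ is \emph{atomic} if $\iHom(a,-)$ is a morphism in $\PrV$.
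\item If a finite group $G$ acts on $\cE\in\PrV$, then $\cE_{hG}\simeq\cE^{hG}$. The projection $\ind:\cE\to\cE_{hG}$ has a conservative two-sided adjoint $\res$ in $\PrV$.
\item We have $\Sym\cE=\prod_n\Sym^n\cE$ with $\Sym^n\cE=(\cE^{\otimes n})_{h\Sigma_n}$. The projections are $\pr_n$, and $r_n:=\res\pr_n:\Sym\cE\to\cE^{\otimes n}$. The $r_n$ are jointly conservative and have both adjoints in $\PrV$.
\end{itemize}

\section{Operads and their points}\label{sec:operads}

\begin{reminder}\label{rem:two}
We use the following properties of the $2$-category $\CAlg(\PrV)$, see \cite[\S2, Props.~3.1 and~4.1, App.~A]{Zetto}.
\begin{enumerate}[(a)]
\item $\Sym$ is a $2$-functor, and restriction is an equivalence $\FunO(\Sym\cE,\cN)\simeq\FunV(\cE,\cN)$. We write $\bar x$ for the extension of $x:\cE\to\cN$.
\item Sifted colimits in $\FunO(\cM,\cN)$ exist and are computed pointwise. Cotensors are functor categories with the pointwise structure. Consequently $\FunO(\cM,\cN)$ is the category of colimit-preserving symmetric monoidal functors under $\cV$, and $\FunO(-,\cN)$ sends finite tensor products to products.
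\item A morphism has a right (left) adjoint in $\CAlg(\PrV)$ iff it has one in $\PrV$ whose lax (oplax) monoidal structure is strong. An adjunction in $\CAlg(\PrV)$ is monadic iff the right adjoint is conservative, iff the image of the left adjoint generates.
\item A monad $T$ on $\cM$ has an Eilenberg--Moore object $\LMod_T(\cM)$, computed on underlying categories, which is also a Kleisli object. Thus
\begin{align*}
\FunO(\cN,\LMod_T\cM)&\simeq\LMod_T\FunO(\cN,\cM),\\
\FunO(\LMod_T\cM,\cN)&\simeq\RMod_T\FunO(\cM,\cN).
\end{align*}
\end{enumerate}
We also use that a functor between two monadic categories over a common base is an equivalence if it preserves free objects, provided both forgetful functors preserve geometric realizations \cite[Cor.~4.7.3.16]{HA}.
\end{reminder}

\begin{notat}
For an operad $\cO$ with colors $\cD$, we write $Y_\cO:\Sym\cD\rightleftarrows\PO(\cO):U_\cO$ for the monadic adjunction. The \emph{$n$-ary operations} of $\cO$ are $\cO_n:=\pr_n\cO|_\cD$. The \emph{$\cO$-algebras} in $\cN$ are the objects of $\RMod_\cO\FunV(\cD,\cN)\simeq\FunO(\PO(\cO),\cN)$.
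\end{notat}

\begin{lemma}\label{lem:points}
Let $\cM\in\CAlg(\PrV)$.
\begin{enumerate}[(1)]
\item $\cM$ is fissile iff the categories $\FunO(\cM,\cN)$ have finite coproducts that are preserved by all morphisms $\cN\to\cN'$. It is ambifissile iff the same also holds for finite products.
\item If $\cM$ is fissile and $u,\mu$ have left adjoints in $\PrV$, then $\cM$ is ambifissile.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $1$-morphism $h$ in a $2$-category has a right adjoint iff the precomposition functors $h^*$ have left adjoints that commute with postcomposition. Indeed, a right adjoint of $h$ is the same as an absolute left Kan extension of the identity along $h$. The dual statement holds for left adjoints. Now $u^*$ is the functor $\FunO(\cM,\cN)\to*$, and $\mu^*$ is the diagonal of $\FunO(\cM,\cN)$.

(2) For $k,l\in\{0,2\}$ consider the commutative square with source $\cM^{\otimes kl}$ and target $\cM$ that multiplies out a $k\times l$ matrix, starting either with the rows or with the columns. The nullary and binary structure maps of the right adjoints of $u,\mu$ are the Beck--Chevalley maps of these squares for the horizontal right adjoints. By transposing matrices, those of the left adjoints are the Beck--Chevalley maps for the vertical left adjoints. The two Beck--Chevalley maps of a square are conjugate, so one is invertible iff the other is.
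\end{proof}

\begin{prop}\label{prop:operadambi}
For every operad $\cO$, the category $\PO(\cO)$ is ambifissile.
\end{prop}
\begin{proof}
The $\cO$-algebras in $\cN$ are the modules over a monad on the stable category $\FunV(\cD,\cN)$, and this monad preserves sifted colimits. Finite products of algebras are computed in $\FunV(\cD,\cN)$. Finite coproducts are geometric realizations of coproducts of free algebras, and the latter are free on direct sums. Postcomposition with $\cN\to\cN'$ commutes with the free and forgetful functors, with direct sums and with geometric realizations. So Lemma~\ref{lem:points} applies.
\end{proof}

\begin{notat}
Let $\cM$ be fissile. The $n$-fold multiplication $\mu_n:\cM^{\otimes n}\to\cM$ has a right adjoint $\Delta_n$ in $\CAlg(\PrV)$, with $\Delta_0=\varepsilon$. If $\cM$ is ambifissile, it also has a left adjoint $\Pi_n$. Since $\cV$ is initial, $u$ is fully faithful. The kernel $\cI$ of $\varepsilon$ is a tensor ideal, and every $m$ lies in a fiber sequence
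\[
u\varepsilon m\to m\to\pi m\qquad\text{with }\pi m\in\cI .
\]
We call $\cC:=\cM/\langle 1,\cI^2\rangle$ the \emph{cotangent category} and write $q:\cM\to\cC$ for the quotient.
\end{notat}

\begin{obs}\label{obs:operadic}
Let $\cM=\PO(\cO)$. Then $\varepsilon=\pr_0U_\cO$. As $U_\cO$ is symmetric monoidal, it sends $\cI^n$ to $\Sym^{\geq n}\cD$. Hence $\bigcap_n\cI^n=0$, and $Y_\cO(\Sym^n\cD)\subseteq{}^\perp\cI^{n+1}$.

The objects $Y_\cO(d)$ for $d\in\cD$ are left orthogonal to $u(\cV)$. So if $\cM$ is pointed, they lie in $\cI$, which means $\cO_0=0$. Suppose conversely that $\cO_0=0$. The bar resolution shows $\cI=\langle Y_\cO\Sym^{\geq1}\cD\rangle$, so $\cM$ is pointed and $\cI^n=\langle Y_\cO\Sym^{\geq n}\cD\rangle$. Therefore $(\cI^{n+1})^\perp$ consists of the modules concentrated in degrees $\leq n$, and the reflection onto it changes nothing in these degrees. Limits of modules are computed degreewise. It follows that the unit and counit of the adjunction $\cM\rightleftarrows\lim_n\cM/\cI^n$ are invertible. So $\cM$ is conilpotent and complete.
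\end{obs}

\section{The structure of fissile categories}\label{sec:fissile}

Throughout this section $\cM$ is fissile.

\subsection{The exponential}

\begin{constr}
Let $\kappa:\Sym\cM\to\cM$ extend the identity. Its right adjoint functor $\kappa^R$ is lax symmetric monoidal, and $r_n\kappa^R\simeq\Delta_n$. We define
\[
U:=\Sym(q)\circ\kappa^R:\cM\to\Sym\cC,\qquad U_n:=\pr_nU .
\]
Thus $U_0=\varepsilon$, $U_1=q$ and $\res U_n=q^{\otimes n}\Delta_n$.
\end{constr}

\begin{prop}\label{prop:exp}
The functor $U$ is a morphism in $\CAlg(\PrV)$. For $x\in\FunV(\cC,\cN)$ and $f\in\FunO(\cM,\cN)$, restriction to the summand $xq$ of $\bar xU$ is an equivalence
\[
\Map_{\FunO(\cM,\cN)}(\bar xU,f)\simeq\Map_{\FunV(\cM,\cN)}(xq,f).
\]
\end{prop}
\begin{proof}
The functor $U$ preserves colimits because all $q^{\otimes n}\Delta_n$ do. We have $\varepsilon u\simeq\id$, and $q^{\otimes n}\Delta_nu=0$ for $n\geq1$ since $\Delta_n$ is unital and $q$ kills $1$. So the unit of $\kappa\dashv\kappa^R$ identifies $Uu$ with the unit map $\cV\to\Sym\cC$. For the first claim it remains to treat binary products.

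The counits $u\varepsilon m\to m$ and $u\varepsilon m'\to m'$ span a square whose initial vertex lies in $u(\cV)$ and whose total cofiber is $\pi m\otimes\pi m'\in\cI^2$. Applying $q$ gives the Leibniz rule
\begin{equation}\label{eq:leibniz}
q(m\otimes u\varepsilon m')\oplus q(u\varepsilon m\otimes m')\xrightarrow{\ \simeq\ }q(m\otimes m').
\end{equation}
For $S\subseteq\un$ let $\iota_S:\cM^{\otimes S}\to\cM^{\otimes n}$ insert units. Let $e_S=\iota_S\iota_S^R$, which applies $u\varepsilon$ in the slots outside $S$. Since $\mu_n\iota_S=\mu_S$, we have $e_S\Delta_n\simeq\iota_S\Delta_S$. Applying $r_n$ to $\kappa^Rm\otimes\kappa^Rm'\to\kappa^R(m\otimes m')$ gives the map
\[
\bigoplus_{S\sqcup T=\un}\Delta_Sm\boxtimes\Delta_Tm'\to\Delta_n(m\otimes m')
\]
whose components are adjoint to products of counits. Put $z=\Delta_nm$ and $z'=\Delta_nm'$. As $\Delta_n$ is symmetric monoidal, this is the map $\bigoplus e_Sz\otimes e_Tz'\to z\otimes z'$ induced by the counits of the $e_S$. We claim that $q^{\otimes n}$ inverts the latter map for all $z,z'\in\cM^{\otimes n}$. Both sides preserve colimits in $z$ and in $z'$, so we may assume that these are external products. In that case we obtain an external product of $n$ instances of \eqref{eq:leibniz}. Hence $U$ is symmetric monoidal.

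The adjunction $\kappa\dashv\kappa^R$ is one of lax symmetric monoidal functors \cite[Cor.~7.3.2.7]{HA}. Put $G=\bar x\Sym(q)$. Composing with the unit identifies monoidal transformations $G\kappa^R\to f$ with monoidal transformations $G\to f\kappa$. The same unit was used to place $U$ under $\cV$, so this equivalence is compatible with restriction to $\cV$. It therefore passes to transformations under $\cV$. By Reminder~\ref{rem:two}(a), transformations $G\to f\kappa$ under $\cV$ are the same as $\cV$-linear transformations $xq\to f$.
\end{proof}

In particular $U(\cI^n)\subseteq\Sym^{\geq n}\cC$.

\begin{constr}\label{con:Lie}
For $\cE\in\PrV$, the functor $q^*:\FunV(\cC,\cE)\to\FunV(\cM,\cE)$ between presentable categories is fully faithful and preserves colimits. Let $\Ran_q$ be its right adjoint. It is exact, it satisfies $\Ran_q(xq)\simeq x$, and it commutes with postcomposition by morphisms that have a left adjoint in $\PrV$. Proposition~\ref{prop:exp} gives an adjunction
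\[
\exp:\FunV(\cC,\cN)\rightleftarrows\FunO(\cM,\cN):\log,\qquad\exp x=\bar xU,\quad\log f=\Ran_qf .
\]
The monoidal category $\FunO(\Sym\cC,\Sym\cC)$ acts on $\FunO(\cM,\Sym\cC)$. By the adjunction, the counit $\overline{\log U}\circ U\to U$ exhibits $\overline{\log U}$ as an endomorphism object of $U$. So $\overline{\log U}$ is a monad, and $U$ is a left module over it \cite[\S4.7.1]{HA}. We call this monad the \emph{tangent operad} $\Lie(\cM)$. The module structure is a morphism
\[
\varphi:\cM\to\PO(\Lie\cM)\qquad\text{with}\qquad U_{\Lie\cM}\circ\varphi\simeq U .
\]
The operations are $\Lie(\cM)_n=\Ran_qU_n$; in particular $\Lie(\cM)_1=\id_\cC$.
\end{constr}

\subsection{Recognizing operads}

\begin{theorem}\label{thm:recognition}
A category $\cM\in\CAlg(\PrV)$ is of the form $\PO(\cO)$ iff it is fissile, $\bigcap_n\cI^n=0$, and $q:\cM\to\cC$ has a left adjoint in $\PrV$. The operad can be chosen to have a space of colors iff $\cC$ is moreover atomically generated.
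\end{theorem}
\begin{proof}
Let $\cM=\PO(\cO)$. We have already checked the first two conditions. The subcategory $\cL=\langle Y_\cO\cD\rangle$ is left orthogonal to $\langle1,\cI^2\rangle$, which is killed by $\pr_1U_\cO$. Together they generate $\cM$: to see that they generate a product $Y_\cO d_1\otimes\dots\otimes Y_\cO d_n$, decompose each factor using $u\varepsilon\to\id\to\pi$. By Lemma~\ref{lem:sod}, $q$ has a left adjoint in $\PrV$, which identifies $\cC$ with $\cL$. If $\cD$ is atomically generated, then so is $\cL$, because $Y_\cO$ preserves atomic objects.

Conversely, suppose the conditions hold, and let $L$ be the left adjoint of $q$. Then $\bar L=\kappa\Sym(L)$ has right adjoint $\Sym(q)\kappa^R=U$. By Proposition~\ref{prop:exp} this is an adjunction in $\CAlg(\PrV)$, so it suffices to show that $U$ is conservative. Let $Um=0$. Then $m\in\cI$, and we show that $m\in\cI^n$ implies $m\in\cI^{n+1}$.

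Let $\cL_n$ be the localizing subcategory generated by the products $\pi Lc_1\otimes\dots\otimes\pi Lc_n$. For $m'\in\cI$ the cofiber of $Lqm'\to m'$ lies in $\langle1,\cI^2\rangle$, so the cofiber of $\pi Lqm'\to m'$ lies in $\cI^2$. Hence $\cI^n=\langle\cL_n,\cI^{n+1}\rangle$. On the other hand $\cL_n\subseteq\langle\bar L\Sym^{\leq n}\cC\rangle$, which is left orthogonal both to $\cI^{n+1}$ and to $m$. By Lemma~\ref{lem:sod} there is a fiber sequence $l\to m\to k$ with $l\in\cL_n$ and $k\in\cI^{n+1}$. Its first map is null, so $m$ is a retract of $k$. This completes the induction, and $m=0$.

Finally, suppose that $\cC$ is generated by a set $X$ of atomic objects. Then $\Fun(X,\cV)\to\cC$ has a right adjoint in $\PrV$ and a generating image. So $\Sym\Fun(X,\cV)\to\Sym\cC\to\cM$ is again the left adjoint of a monadic adjunction in $\CAlg(\PrV)$.
\end{proof}

\subsection{The Poincar\'e--Birkhoff--Witt theorem}

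Assume now that $\cM$ is pointed, so that $\cM\simeq\cV\oplus\cI$ in $\PrV$. Then $q$ and $\varepsilon$ factor through complementary summands. Hence $\Ran_q(y\varepsilon)=0$ for every $y$, and in particular $\Lie(\cM)_0=0$. The morphism $\varphi$ is reduced because $U_0=\varepsilon$.

\begin{notat}
We have $\cM^{\otimes n}=\bigoplus_{S\subseteq\un}\cI^{\otimes S}$. Let $\bar\Delta_n:\cM\to\cI^{\otimes n}$ be the top component of $\Delta_n$. It is right adjoint to the multiplication $\cI^{\otimes n}\to\cM$, and the $S$-component of $\Delta_n$ is $\bar\Delta_{|S|}$. The subcategory
\[
\cM_n:=(\cI^{n+1})^\perp=\ker\bar\Delta_{n+1}\simeq\cM/\cI^{n+1}
\]
is localizing and closed under limits. So the reflection $\tau_n:\cM\to\cM_n$ and the inclusion form an adjunction in $\PrV$. We have $\cM_0=\cV$ and $\cM_1=\cV\oplus\cC$. Thus $q$ has a fully faithful right adjoint $i:\cC\to\cI\subseteq\cM$ in $\PrV$, whose image consists of the \emph{primitive} objects.

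We use $i$ to regard $\Sym^n\cC$ as a full subcategory of $\Sym^n\cI$, and write
\[
\nu_n:\Sym^n\cI\to\cM,\qquad j_n:\Sym^n\cC\to\cM
\]
for the restrictions of $\kappa$. The first has a right adjoint $\nu_n^R$ in $\PrV$, with $\res\nu_n^R=\bar\Delta_n$ and $U_n=\Sym^n(q)\nu_n^R$.
\end{notat}

\begin{theorem}\label{thm:PBW}
Let $\cM$ be pointed and fissile, and $n\geq1$. The adjunction $\nu_n\dashv\nu_n^R$ restricts to an adjunction $j_n:\Sym^n\cC\rightleftarrows\cM_n:U_n$, in which $j_n$ is fully faithful with image $\cI^n\cap\cM_n$. There is a fiber sequence
\[
j_nU_n\to\tau_n\to\tau_{n-1}
\]
in $\FunV(\cM,\cM)$. In particular $\cI^n/\cI^{n+1}\simeq\Sym^n\cC$, and $U$ is conservative on $\cM_n$.
\end{theorem}
\begin{proof}
A primitive object $c$ satisfies $\Delta_kc\simeq\bigoplus_{l=1}^k\iota_{\{l\}}c$. Since $\Delta_{n+1}$ is symmetric monoidal, it follows that $\bar\Delta_{n+1}$ kills every product of $n$ primitives. So $j_n$ lands in $\cM_n$. Conversely, for $m\in\cM_n$ the object $\bar\Delta_nm\in\cI^{\otimes n}$ is right orthogonal to all external products with a factor in $\cI^2$. By Lemma~\ref{lem:sod} it lies in $\cC^{\otimes n}$. Hence $\nu_n^Rm$ lies in $\Sym^n\cC$ and agrees with $U_nm$.

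The unit of $\kappa\dashv\kappa^R$ induces a monoidal transformation $\id\to U\kappa\Sym(i)$ of endomorphisms of $\Sym\cC$. It is invertible on $\cC$, because $U_kc=0$ for primitive $c$ and $k\neq1$. So it is invertible everywhere. Its degree $n$ part is the unit of $j_n\dashv U_n$, and therefore $j_n$ is fully faithful.

For $m\in\cM_n$, the cofiber of the counit $j_nU_nm\to m$ is thus killed by $\nu_n^R$, so it lies in $\cM_{n-1}$. As $j_nU_nm\in\cI^n$, this cofiber is $\tau_{n-1}m$. This identifies the image of $j_n$. It also gives the fiber sequence, since $U_n\simeq U_n\tau_n$.
\end{proof}

\section{Tate-free categories}\label{sec:tate}

In this section and the next, $\cM$ is pointed and ambifissile unless stated otherwise.

\subsection{From cyclic to symmetric groups}

\begin{prop}\label{prop:sylow}
The following are equivalent:
\begin{enumerate}[(1)]
\item $\cM$ is Tate-free,
\item every $\nu_n:\Sym^n\cI\to\cM$ preserves limits,
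\item every $\nu_n$ has a left adjoint in $\PrV$.
\end{enumerate}
They hold whenever Tate constructions for finite groups vanish in $\cV$.
\end{prop}
\begin{proof}
For $n\geq1$ and $G\leq\Sigma_n$, let $\nu_G:(\cI^{\otimes n})_{hG}\to\cI$ be induced by multiplication. The composite $\nu_G\ind$ has a left adjoint in $\PrV$, namely a component of $\Pi_n$. Call $G$ \emph{good} if $\nu_G$ satisfies the equivalent conditions of Lemma~\ref{lem:tate}. Then (1) says that all $C_p\leq\Sigma_p$ are good, while (2) and (3) both say that all $\Sigma_n$ are good. Subgroups of good groups are good, since induction between finite groups preserves limits. So (2) implies (1).

Assume (1). Trivial groups are good. If $G$ and $H$ are good, then so is $G\times H$, because $\nu_{G\times H}$ is the composite of $\nu_G\otimes\nu_H$ with $\cI\otimes\cI\to\cI$. Moreover
\[
\nu_{G\wr C_p}\simeq\nu_{C_p}\circ(\nu_G^{\otimes p})_{hC_p}.
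\]
Here $\nu_G^{\otimes p}$ has a left adjoint in $\PrV$. Hence $(\nu_G^{\otimes p})_{hC_p}$ preserves limits, as can be checked after applying $\res$. So $G\wr C_p$ is good. A Sylow $p$-subgroup $P_p\leq\Sigma_n$ is a product of iterated wreath products of $C_p$, and is therefore good.

Choose integers $k_p$, almost all zero, with $\sum_pk_p[\Sigma_n:P_p]=1$. For an object $X$ with $\Sigma_n$-action, the composite $X\to\mathrm{Ind}_{P_p}^{\Sigma_n}X\to X$ is multiplication by $[\Sigma_n:P_p]$ on the underlying object. So $X$ is a retract of $\bigoplus_{k_p\neq0}\mathrm{Ind}_{P_p}^{\Sigma_n}X$, and $X^{t\Sigma_n}$ is a retract of $\bigoplus_{k_p\neq0}X^{tP_p}$. Hence $\Sigma_n$ is good.

If Tate constructions vanish in $\cV$, then $\colim:\Fun(BG,\cV)\to\cV$ has a left adjoint in $\PrV$ by Lemma~\ref{lem:tate}. Tensoring with $\cM$ and applying that lemma again shows that they vanish in $\cM$.
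\end{proof}

\begin{prop}\label{prop:operadtate}
If $\cO_0=0$, then $\PO(\cO)$ is Tate-free.
\end{prop}
\begin{proof}
The functors $r_kU_\cO$ preserve limits and are jointly conservative, so it suffices to show that each $r_kU_\cO\nu_n$ preserves limits. Apply Lemma~\ref{lem:jets} to $\rho_kU_\cO:\cI\to J_k(\cD)$, in the notation of Example~\ref{ex:jets}. This gives $r_kU_\cO\nu_n\simeq y\circ\res$ for some $y$. The functor $y$ is a summand of $y\res\ind\simeq r_kU_\cO\mu_n|_{\cI^{\otimes n}}$, so it preserves limits.
\end{proof}

\subsection{The completion}

\begin{theorem}\label{thm:completion}
Put $\cP=\PO(\Lie\cM)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $\varphi$ induces equivalences $\cM/\cI_\cM^{n}\simeq\cP/\cI_\cP^{n}$ for all $n$,
\item $(\mu_n\res w)^{t\Sigma_n}=0$ for all $n$ and all $w\in\Sym^n\cC$.
\end{enumerate}
They hold if $\cM$ is Tate-free, and they imply $\cP\simeq\lim_n\cM/\cI_\cM^n$.
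\end{theorem}
\begin{proof}
Write $\cO=\Lie(\cM)$. The functor $\varphi$ sends $\cI_\cM^{n+1}$ to $\cI_\cP^{n+1}$. It sends $\cM_n$ to $\cP_n$ by Observation~\ref{obs:operadic}, since $U_k$ vanishes on $\cM_n$ for $k>n$. So $\varphi$ commutes with $\tau_n$, and (1) says that all restrictions $\varphi:\cM_n\to\cP_n$ are equivalences. The functor $j_n\ind=\mu_ni^{\otimes n}$ has the left adjoint $q^{\otimes n}\Pi_n$. So by Lemma~\ref{lem:tate}, (2) says that all $j_n$ preserve limits, or equivalently that they have left adjoints in $\PrV$. This holds for Tate-free $\cM$ by Proposition~\ref{prop:sylow}. In particular it holds for $\cP$, which shows that (1) implies (2). The last assertion follows from the completeness of $\cP$.

Now assume (2), and fix $n\geq1$. For $m\in\cM_s$, the fiber of the unit $m\to j_sj_s^Lm$ is left orthogonal to the image of $j_s$. By Theorem~\ref{thm:PBW} and Lemma~\ref{lem:sod}, the quotient $\cM_s\to\cM_{s-1}$ therefore has a left adjoint in $\PrV$. Composing these for $2\leq s\leq n$, we find that $q|_{\cM_n}$ has a left adjoint $L:\cC\to\cM_n$ in $\PrV$. This has two consequences.

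First, if $F\in\FunV(\cM,\cE)$ kills $\cI^{n+1}$, then $\Map(xq,F)\simeq\Map(x,FL)$ naturally in $x$. In other words, the composite
\begin{equation}\label{eq:ran}
\Ran_qF\to(\Ran_qF)\,qL\to FL
\end{equation}
is an equivalence.

Second, let $\bar L:\Sym\cC\to\cM$ extend $L$. Let $\eta:\id\to U\bar L$ be the monoidal transformation formed from the units of $L\dashv q|_{\cM_n}$ and $\kappa\dashv\kappa^R$. For $m\in\cM_n$ we have $\kappa^Rm\in\Sym\cM_n$ by Lemma~\ref{lem:sod}, because $\cI^{n+1}$ is an ideal. Hence $\eta$ induces an equivalence
\[
\Map(\bar Lw,m)\simeq\Map(\Sym(L)w,\kappa^Rm)\simeq\Map(w,Um).
\]
So $U:\cM_n\to\Sym\cC$ has the left adjoint $\tau_n\bar L$. It is conservative and preserves colimits, so it is monadic. The same holds for $U_\cO:\cP_n\to\Sym\cC$, with left adjoint $\tau_nY_\cO$.

It remains to show that $\varphi$ preserves free objects. This means that $\tau_n$ inverts the mate $\theta:Y_\cO\to\varphi\bar L$ of $\eta$. Since $\theta$ is monoidal and $\cP\to\cP/\cI_\cP^{n+1}$ is symmetric monoidal, it suffices to check this on $\cC$. There we must show that $\pr_kU_\cO\theta:\cO_k\to U_kL$ is invertible for $k\leq n$. By the construction of the action of $\cO$ on $U$, this map is \eqref{eq:ran} for $F=U_k$.
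\end{proof}

\subsection{The Milnor--Moore theorem}

To pass from the completion to $\cM$ itself, we show that the degree of an object can be lowered.

\begin{lemma}\label{lem:lower}
Let $\cM$ be Tate-free, $n\geq2$ and $a\in{}^\perp\cI^{n+1}$. Then there is a fiber sequence $a'\to a\to t$ with $a'\in{}^\perp\cI^n$ and $t\in\cI^n$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:sylow}, $\nu_n$ has a left adjoint $\nu_n^L$ in $\PrV$. Put $b=\nu_n^La$ and $t=\nu_nb\in\cI^n$, and let $a'$ be the fiber of the unit $a\to t$.

Let $\cK$ be the kernel of $\Sym^n(q):\Sym^n\cI\to\Sym^n\cC$. By Lemma~\ref{lem:sod}, $\nu_n$ sends $\cK$ to $\cI^{n+1}$. Hence $b\in{}^\perp\cK$. For $m\in\cI^{n+1}$ we have $U_nm=0$, that is, $\nu_n^Rm\in\cK$. So $\iHom(t,m)=\iHom(b,\nu_n^Rm)=0$. Thus $t$ and $a'$ are left orthogonal to $\cI^{n+1}$.

For $w\in\Sym^n\cC$ consider the maps
\[
\iHom(b,w)\to\iHom(t,\nu_nw)\to\iHom(a,\nu_nw).
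\]
The composite is the adjunction equivalence. The first map is invertible because $w\to\nu_n^R\nu_nw$ is, by Theorem~\ref{thm:PBW}. So the second map is invertible, and $a'$ is left orthogonal to the image of $j_n$. By Theorem~\ref{thm:PBW} again, every object of $\cI^n$ is an extension of an object of this image by an object of $\cI^{n+1}$.
\end{proof}

\begin{theorem}\label{thm:MM}
For an arbitrary $\cM\in\CAlg(\PrV)$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\cM\simeq\PO(\cO)$ for an operad with $\cO_0=0$,
\item $\cM$ is pointed, ambifissile, Tate-free and conilpotent,
\item $\cM$ is pointed, ambifissile, Tate-free and complete.
\end{enumerate}
In this case $\varphi:\cM\to\PO(\Lie\cM)$ is an equivalence. The operad in (1) can be chosen to have a space of colors iff $\cM$ is atomically generated.
\end{theorem}
\begin{proof}
Condition (1) implies (2) and (3) by Proposition~\ref{prop:operadambi}, Observation~\ref{obs:operadic} and Proposition~\ref{prop:operadtate}. If (3) holds, then $\varphi$ is an equivalence by Theorem~\ref{thm:completion}, which gives (1).

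Assume (2). Conilpotence implies $\bigcap_n\cI^n=0$. By Lemma~\ref{lem:lower} and descending induction, every ${}^\perp\cI^n$ is contained in $\langle{}^\perp\cI^2,\cI^2\rangle$. So this subcategory is all of $\cM$. By Lemma~\ref{lem:sod}, the quotient $\cM\to\cM/\cI^2=\cV\oplus\cC$ has a left adjoint in $\PrV$, and hence so does $q$. Theorem~\ref{thm:recognition} now gives $\cM\simeq\PO(\cO)$, and $\cO_0=0$ because $\cM$ is pointed.

If $\cO$ has a space of colors, then the tensor products of the representable modules are atomic generators of $\PO(\cO)$. Conversely, $q$ preserves atomic objects since its right adjoint $i$ lies in $\PrV$. So if $\cM$ is atomically generated, then so is $\cC$, and Theorem~\ref{thm:recognition} applies.
\end{proof}

\section{The universal property of the tangent operad}\label{sec:universal}

We no longer assume any Tate vanishing. The functor $\Ran_q$ is then not given by precomposition, even on the quotients $\cM_n$. We show that it behaves as if it were, as long as we apply it to points in symmetric sequences.

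\subsection{Tame functors}

\begin{defin}
A morphism $F:\cM\to\cE$ in $\PrV$ is \emph{tame} if the canonical map $y\Ran_qF\to\Ran_q(yF)$ is invertible for every $y:\cE\to\cE'$ in $\PrV$.
\end{defin}

Tame morphisms are closed under fibers, extensions and postcomposition. Both $\varepsilon$ and $q$ are tame. In the following we use the jet algebras of Definition~\ref{def:jets}.

\begin{prop}\label{prop:tame}
Let $\cT$ be an $n$-jet algebra, and let $g:\cM\to\cT$ be a point with $g_\emptyset(\cI)=0$. Then the top component $g_\un:\cM\to\cT_\un$ is tame.
\end{prop}
\begin{proof}
The point $g$ kills $\cI^{n+1}$, so $g_\un\simeq g_\un\tau_n$. By Theorem~\ref{thm:PBW} it has a finite filtration with graded pieces $g_\un j_sU_s$ for $0\leq s\leq n$. By Lemma~\ref{lem:jets}, applied to $gi$, these pieces have the form
\begin{equation}\label{eq:pieces}
g_\un j_sU_s\simeq y_s\circ\res U_s ,
\end{equation}
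where $y_n$ is the product of the functors $g_{\{1\}}i,\dots,g_{\{n\}}i$. So it suffices to prove that $\res U_n$ is tame for all $n$. We argue by induction, the cases $n=0,1$ being known.

For $n\geq2$ consider the particular point
\[
\lambda:\cM\xrightarrow{\ \Pi_n\ }\cM^{\otimes n}\xrightarrow{\ (\rho_1U)^{\otimes n}\ }(\cV\oplus\cC)^{\otimes n}=J_n(\cC),
\]
where $\rho_1U$ has components $\varepsilon$ and $q$. These are left adjoint to $u$ and $i$. So $\lambda_S$ is left adjoint in $\PrV$ to the multiplication $\mu_Si^{\otimes S}:\cC^{\otimes S}\to\cM$. In particular $\lambda_\emptyset=\varepsilon$ and $\lambda_{\{l\}}=q$. Hence \eqref{eq:pieces} applies to $\lambda$, with $y_n=\id$.

The adjunction also gives, for all $x$ and $y$,
\[
\Map(xq,\,y\lambda_\un)\simeq\Map(xq\mu_ni^{\otimes n},\,y)\simeq*,
\]
since $q$ kills $\cI^2$. So $\Ran_q(y\lambda_\un)=0$ for every $y$, and $\lambda_\un$ is tame. Its graded pieces with $s<n$ are tame by induction. Hence so is the remaining piece $\res U_n$.
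\end{proof}

\subsection{Points in symmetric sequences}

The augmentation ideal of $\Sym\cD$ is $\Sym^{\geq1}\cD$. A reduced point $f:\cM\to\Sym\cD$ satisfies $\pr_0f\simeq\varepsilon$, so $\pr_0\log f=0$. Therefore $\exp\dashv\log$ restricts to an adjunction
\begin{equation}\label{eq:explog}
\exp:\FunV(\cC,\Sym^{\geq1}\cD)\rightleftarrows\FunR(\cM,\Sym\cD):\log .
\end{equation}

\begin{prop}\label{prop:log}
The right adjoint in \eqref{eq:explog} has the following properties:
\begin{enumerate}[(1)]
\item for every reduced $g:\Sym\cD\to\Sym\cD'$, the map $g\log f\to\log(gf)$ is invertible,
\item it preserves sifted colimits,
\item it is conservative.
\end{enumerate}
In particular the adjunction is monadic.
\end{prop}
\begin{proof}
For reduced $f$, the functor $r_sf$ is the top component of $\rho_sf:\cM\to J_s(\cD)$. So it is tame by Proposition~\ref{prop:tame}. Recall also that $\Ran_q$ commutes with the $r_s$.

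(1) It suffices to check this after applying $r_n$. By Lemma~\ref{lem:jets} for $\rho_ng|_\cD$, we have $r_ng\simeq\bigoplus_{s\leq n}y_sr_s$ for certain $y_s$. The map in question becomes the sum of the maps $y_s\Ran_q(r_sf)\to\Ran_q(y_sr_sf)$, and these are invertible by tameness.

(2) A sifted diagram $(f_k)_{k\in K}$ of reduced points determines a point of $\cM$ in the $n$-jet algebra $\Fun(K,J_n(\cD))$. Its top component $F:\cM\to\Fun(K,\cD^{\otimes n})$ is tame. We use this for the evaluation functors and for $\colim:\Fun(K,\cD^{\otimes n})\to\cD^{\otimes n}$, and obtain
\[
\colim_k\Ran_q(r_nf_k)\simeq\colim\circ\Ran_qF\simeq\Ran_q\big(r_n\colim_kf_k\big).
\]

(3) Let $\alpha:f\to f'$ be such that $\log\alpha$ is invertible. The map $\pr_0\alpha$ is invertible. Let $n\geq1$, and suppose $\pr_k\alpha$ is invertible for $k<n$. For $m,m'\in\cI$, the degree $n$ part of $f(m)\otimes f(m')$ involves only degrees $<n$ of the factors, and likewise for $f'$. So $\pr_n\alpha$ is invertible on $\langle1,\cI^2\rangle$, and its cofiber has the form $zq$. Then $z\simeq\Ran_q(zq)$ is the cofiber of $\pr_n\log\alpha$, which vanishes.
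\end{proof}

\begin{theorem}\label{thm:universal}
Let $\cM$ be pointed and ambifissile, and let $\cQ$ be an operad with $\cQ_0=0$. Then
\[
\varphi^*:\FunR\big(\PO(\Lie\cM),\PO(\cQ)\big)\to\FunR\big(\cM,\PO(\cQ)\big)
\]
is an equivalence.
\end{theorem}
\begin{proof}
Let $\cD$ be the category of colors of $\cQ$. By Reminder~\ref{rem:two}(d), reduced points in $\PO(\cQ)$ are left $\cQ$-modules in reduced points in $\Sym\cD$, naturally in the source. So we may replace $\PO(\cQ)$ by $\Sym\cD$.

Write $\cO=\Lie(\cM)$. By Observation~\ref{obs:operadic}, a point $g:\PO(\cO)\to\Sym\cD$ is reduced iff $gY_\cO|_\cC$ lands in $\Sym^{\geq1}\cD$. So the source of $\varphi^*$ is monadic over $\FunV(\cC,\Sym^{\geq1}\cD)$. Its forgetful functor $g\mapsto gY_\cO|_\cC$ preserves sifted colimits, and its free functor is $x\mapsto\bar xU_\cO$. Since $U_\cO\varphi\simeq U$, the functor $\varphi^*$ carries this free functor to $\exp$. By Proposition~\ref{prop:log} it remains to show that the mate
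\[
\beta_g:gY_\cO|_\cC\to\log(g\varphi)
\]
is invertible. For $\cD=\cC$ and $g=U_\cO$, it is adjoint to the action $\cO U\to U$, and is therefore invertible by Construction~\ref{con:Lie}. For a free algebra $g=\bar xU_\cO$, it is the composite of $\bar x\beta_{U_\cO}$ with $\bar x\log U\to\log(\bar xU)$, which is invertible by Proposition~\ref{prop:log}(1). Every $g$ is a geometric realization of free algebras, so the general case follows from Proposition~\ref{prop:log}(2).
\end{proof}

\begin{cor}[Chain rule]\label{cor:chain}
Let $f:\cM\to\cM'$ be a reduced morphism of pointed ambifissile categories. There is a unique reduced morphism $\partial f:\PO(\Lie\cM)\to\PO(\Lie\cM')$ together with an equivalence $\partial f\circ\varphi\simeq\varphi'\circ f$. It corresponds to a bimodule over the two tangent operads, with underlying symmetric sequence $\Ran_q(U'f):\cC\to\Sym\cC'$. For composable reduced morphisms we have $\partial(gf)\simeq\partial g\circ\partial f$.
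\end{cor}
\begin{proof}
Existence and uniqueness follow from Theorem~\ref{thm:universal}, and the last formula follows from uniqueness. The bimodule comes from Reminder~\ref{rem:two}(d). Its underlying symmetric sequence is identified by the equivalence $\beta$ above.
\end{proof}

\section{Algebraic theories and further examples}\label{sec:examples}

For $\cN\in\CAlg(\PrV)$, let $\cN^{\mathrm{gr}}=\prod_{k\geq0}\cN$ carry the convolution product. A point of $\cM$ in $\cN^{\mathrm{gr}}$ is \emph{connected} if it sends $\cI$ to positive degrees. Theorem~\ref{thm:completion} yields a Milnor--Moore theorem for such points.

\begin{cor}\label{cor:graded}
If $\cM$ is pointed, ambifissile and Tate-free, then the connected points of $\cM$ in $\cN^{\mathrm{gr}}$ are equivalent to the $\Lie(\cM)$-algebras in $\cN^{\mathrm{gr}}$ that are concentrated in positive degrees.
\end{cor}
\begin{proof}
The category $\cN^{\mathrm{gr}}$ is the limit of its quotients by the objects in degrees $>n$. A connected point in the $n$-th quotient factors uniquely through $\cM/\cI^{n+1}$. By Theorem~\ref{thm:completion}, $\cM$ and $\PO(\Lie\cM)$ thus have the same connected points. By Observation~\ref{obs:operadic}, those of the latter are the positively graded algebras.
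\end{proof}

\begin{ex}\label{ex:theories}
Let $\cA$ be a small category with a zero object and finite coproducts, for instance the finitely generated free models of a pointed algebraic theory. Let $\cM=\Fun(\cA,\cV)$ with the pointwise tensor product. Evaluation at $0$ is a two-sided adjoint of $u$. The multiplication $\Fun(\cA\times\cA,\cV)\to\Fun(\cA,\cV)$ is restriction along the diagonal. Its right adjoint is restriction along the coproduct functor, which is symmetric monoidal. Its left adjoint is a left Kan extension, which is $\cV$-linear. By Lemma~\ref{lem:points}(2), $\cM$ is pointed and ambifissile. We write $\Lie(\cA)$ for its tangent operad.

Here $\bar\Delta_n$ is the $n$-th cross effect. So $\cM_n$ consists of the polynomial functors of degree $\leq n$ in the sense of Eilenberg and Mac Lane, and $\cC$ of the functors preserving finite coproducts.

The pointwise product is the Day convolution for the cartesian structure on $\cA^{\mathrm{op}}$. Hence the points of $\cM$ in $\cN$ are the symmetric monoidal functors $\cA^{\mathrm{op}}\to\cN$, that is, the models of the theory in cocommutative coalgebras in $\cN$. We call them \emph{$\cA$-Hopf algebras}. For the theory of groups they are the cocommutative Hopf algebras. An $\cA$-Hopf algebra $H$ in graded objects or in symmetric sequences is \emph{connected} if the coaugmentations $1\to H(a)$ are invertible in degree $0$. This is equivalent to the point sending $\cI$ to positive degrees, since $\cI$ is generated by the reduced parts of the representables.
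\end{ex}

\begin{cor}\label{cor:theories}
Let $\cA$ be a small category with a zero object and finite coproducts.
\begin{enumerate}[(1)]
\item For every stable $\cV$, connected $\cA$-Hopf algebras in symmetric sequences in $\cV$ are equivalent to $\Lie(\cA)$-algebras in symmetric sequences of positive arity.
\item Suppose Tate constructions for finite groups vanish in $\cV$. Then connected graded $\cA$-Hopf algebras in $\cV$ are equivalent to positively graded $\Lie(\cA)$-algebras. Moreover, polynomial functors $\cA\to\cV$ of degree $\leq n$ are equivalent to right $\Lie(\cA)$-modules concentrated in arities $\leq n$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Theorem~\ref{thm:universal} with target $\Sym\cV$. Part (2) follows from Proposition~\ref{prop:sylow}, Corollary~\ref{cor:graded} and Theorem~\ref{thm:completion}.
\end{proof}

The hypothesis of (2) holds for rational $\cV$, and for $T(h)$-local $\cV$ by Kuhn's theorem \cite{Kuhn}. We end with two examples showing that the conditions of Theorem~\ref{thm:MM} are needed.

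\begin{ex}\label{ex:strict}
Let $k$ be a field of characteristic $p$ and $\cV=D(k)$. Let $\cM$ be the derived category of strict polynomial functors \cite{FS}, which is the product of the categories of homogeneous functors of each degree. Then $\cM\otimes\cM$ is the derived category of strict polynomial bifunctors. The direct sum of vector spaces is a two-sided adjoint of the diagonal, so $F\mapsto F(-\oplus-)$ is a two-sided symmetric monoidal adjoint of $\mu$. The degree $0$ part splits off. So $\cM$ is pointed and ambifissile. It is conilpotent because $\cI^n$ is concentrated in degrees $\geq n$.

Evaluation at $k$ preserves limits and colimits of homogeneous functors of degree $p$, and it sends $(\id^{\otimes p})^{tC_p}$ to $k^{tC_p}\neq0$. So $\cM$ is not Tate-free. By Theorem~\ref{thm:MM} it is not the category of right modules over any operad, although it has a tangent operad to which Theorem~\ref{thm:universal} applies.
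\end{ex}

\begin{ex}\label{ex:idem}
In Example~\ref{ex:theories}, let $\cV=D(\mathbb Q)$ and let $\cA$ be the category of finite-dimensional $\mathbb F_p$-vector spaces. Then $\cM$ is pointed, ambifissile and Tate-free. Every additive functor $\cA\to\cV$ vanishes, so $\cC=0$. Hence $\cI^n=\cI\neq0$ for all $n\geq1$, and $\cM$ is neither conilpotent nor operadic.
\end{ex}

\appendix

\section{Orthogonality, norms and jets}\label{sec:app}

\begin{lemma}\label{lem:sod}
Let $\cE\in\PrV$, and let $\cK\subseteq\cE$ be a localizing subcategory generated by a set.
\begin{enumerate}[(1)]
\item Let $\cL\subseteq{}^\perp\cK$ be localizing. Then every $m\in\langle\cL,\cK\rangle$ lies in a fiber sequence $l\to m\to k$ with $l\in\cL$ and $k\in\cK$. If $\langle\cL,\cK\rangle=\cE$, then $\cE\to\cE/\cK$ has a fully faithful left adjoint in $\PrV$ with image $\cL$.
\item Suppose $\cK^\perp$ is localizing, with reflection $\tau$. Let $\cK_n\subseteq\cE^{\otimes n}$ be the localizing subcategory generated by the external products with a factor in $\cK$. Then $\cK_n=\ker\tau^{\otimes n}$, and $(\cK^\perp)^{\otimes n}\to\cE^{\otimes n}$ is fully faithful with image $\cK_n^\perp$.
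\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fiber sequences of the stated form are closed under colimits and $\cV$-tensoring. By orthogonality, evaluation at the middle term is fully faithful on them. So their middle terms form a localizing subcategory, which contains $\cL$ and $\cK$. If it is all of $\cE$, then $\cL\subseteq\cE$ has the right adjoint $m\mapsto l$. This functor preserves colimits and $\cV$-tensoring, and its kernel is $\cK$.

(2) The reflection and the inclusion form an adjunction in $\PrV$ with invertible counit, and hence so do their tensor powers. Clearly $\tau^{\otimes n}$ kills $\cK_n$. For an external product $z$, the fiber of $z\to\tau^{\otimes n}z$ is an iterated extension of generators of $\cK_n$. So this fiber lies in $\cK_n$ for every $z$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:tate}
Let a finite group $G$ act on $\cE\in\PrV$. Let $F:\cE_{hG}\to\cE'$ be a morphism such that $F\ind$ has a left adjoint in $\PrV$. The following are equivalent:
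\begin{enumerate}[(1)]
\item $F$ has a left adjoint in $\PrV$,
\item $F$ preserves limits,
\item $(F\ind\res w)^{tG}=0$ for all $w\in\cE_{hG}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The object $\ind\res w$ carries a $G$-action with homotopy orbits $w$. Its Tate construction vanishes, since the action becomes induced after applying $\res$. So (2) implies (3). If (3) holds, then $Fw\simeq(F\ind\res w)_{hG}\simeq(F\ind\res w)^{hG}$ naturally in $w$, which gives (2). Clearly (1) implies (2). If (2) holds, then $F$ has a left adjoint functor $F^L$, which is oplax $\cV$-linear. The composite $\res F^L\simeq(F\ind)^L$ is $\cV$-linear. As $\res$ is conservative and $\cV$-linear, $F^L$ is $\cV$-linear too.
\end{proof}

\begin{defin}\label{def:jets}
An \emph{$n$-jet algebra} is a $\cT\in\CAlg(\PrV)$ with a decomposition $\cT=\bigoplus_{S\subseteq\un}\cT_S$ in $\PrV$, such that the product of objects of $\cT_S$ and $\cT_{S'}$ lies in $\cT_{S\cup S'}$ if $S\cap S'=\emptyset$, and vanishes otherwise. For a functor $h$ into $\cT$ we write $h_S$ for its components.
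\end{defin}

\begin{lemma}\label{lem:jets}
Let $\cT$ be an $n$-jet algebra, and let $h:\cE\to\cT$ be a morphism in $\PrV$ with $h_\emptyset=0$. Then the restriction of $\bar h_\un$ to $\Sym^s\cE$ is equivalent to $y_s\circ\res$, where
\[
y_s(e_1\boxtimes\dots\boxtimes e_s)=\bigoplus h_{B_1}(e_1)\otimes\dots\otimes h_{B_s}(e_s).
\]
The sum runs over the partitions of $\un$ into $s$ nonempty blocks with $\min B_1<\dots<\min B_s$.
\end{lemma}
\begin{proof}
Let $F$ be this restriction. Then $F\ind$ is given by the same sum, taken over all ordered partitions. Precomposition with $\res$ is left adjoint to precomposition with $\ind$. So the inclusion $y_s\to F\ind$ corresponds to a map $y_s\res\to F$. After precomposing with $\ind$, this becomes the map $\bigoplus_{\sigma\in\Sigma_s}y_s\sigma\to F\ind$ formed from the translates of the inclusion. It is invertible because $\Sigma_s$ permutes the ordered partitions freely, and $y_s$ contains one from each orbit. The image of $\ind$ generates $\Sym^s\cE$, so the claim follows.
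\end{proof}

\begin{ex}\label{ex:jets}
For $\cD\in\PrV$ let $\cV\oplus\cD=\Sym\cD/\Sym^{\geq2}\cD$. Then $J_n(\cD):=(\cV\oplus\cD)^{\otimes n}$ is an $n$-jet algebra with $S$-component $\cD^{\otimes S}$. Let $\rho_n:\Sym\cD\to J_n(\cD)$ extend the sum of the $n$ inclusions $\cD\to J_n(\cD)$. Its $\emptyset$-component is $\pr_0$. By Lemma~\ref{lem:jets}, its top component is $r_n$.
\end{ex}

\end{document}
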